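\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\ra}[1]{\renewcommand{\arraystretch}{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fr}{\mathbb{F}_r}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\code}{\mathcal{C}_{q,d_1,d_2}}
\newcommand{\co}{\code^{\perp}}
\newcommand{\Tm}{\mathrm{Tr}_m}
\newcommand{\Tn}{\mathrm{Tr}_n}
\newcommand{\zp}{\zeta_p}

\begin{document}

\title{A Short Derivation of the Weight Distributions of Cyclic Codes with Niho Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Feng and Ge determined the weight distributions of three classes of cyclic codes with Niho exponents: a binary three-weight class, a binary four-weight class and a nonbinary four-weight class. Their proof, like those of its later generalizations, obtains the frequencies from power moments, and therefore has to count the solutions of systems of diagonal equations. We give a short, self-contained proof for all three classes in which no such system occurs. The bound on roots that restricts the possible weights also makes certain linear forms independent. One double count then gives all the frequencies, both for the codes and for the associated exponential sums.
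\end{abstract}

\section{Introduction}\label{sec1}

A linear code is cyclic if it is invariant under the cyclic shift of coordinates. Its weight distribution, which records the number of codewords of each Hamming weight, determines the minimum distance and the probability of an undetected error. This distribution is known only for special families. Irreducible cyclic codes are usually studied through Gauss sums, see \cite{DY}. For reducible ones the tools include quadratic forms \cite{LF} and Gauss periods \cite{MZLFD}.

Let $p$ be a prime, $m\ge1$, $n=2m$, $r=p^m$ and $q=r^2$, and let $\theta$ generate $\Fq^*$. Write $\code$ for the cyclic code of length $q-1$ over $\Fp$ whose words, read as polynomials, vanish at $\theta^{d_1}$ and $\theta^{d_2}$. A positive integer $d=s(r-1)+1$, or its product with a power of $p$, is called a {\em Niho exponent}, after the work of Niho on $m$-sequences \cite{Niho}. Cyclic codes with such exponents were investigated by Charpin \cite{C} and by Li, Zeng and Hu \cite{LZH}.

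In \cite{LFG}, Li, Feng and Ge find the weight distribution of $\co$ for three classes of pairs $(d_1,d_2)$, together with the value distributions of
\begin{align*}
S(a,b)&=\sum_{x\in\Fq}(-1)^{\Tm(ax^{r+1})+\Tn(bx^{d_2})}, && p=2,\ a\in\Fr,\ b\in\Fq,\\
T(a,b)&=\sum_{x\in\Fq}\zp^{\Tn(ax^{d_1}+bx^{d_2})}, && a,b\in\Fq.
\end{align*}
Here $\Tm$ and $\Tn$ are the absolute traces of $\Fr$ and $\Fq$, and $\zp=\exp(2\pi\sqrt{-1}/p)$. Their argument has two stages. The possible values are found by bounding the number of roots of a polynomial on the unit circle of $\Fq$. The frequencies are then recovered from power moments, the third of which requires the number of solutions of
$$
x^{d_1}+y^{d_1}+z^{d_1}=x^{d_2}+y^{d_2}+z^{d_2}=0.
$$
This count is made by a case analysis, separately for even and odd $p$. Xiong, Li, Zhou and Ding \cite{XLZD} count such solutions systematically by means of Vandermonde matrices and set partitions, and Xiong and Li \cite{XL} extend the method further. These two papers allow any number of exponents, but they keep both stages, and for the binary four-weight class they treat the case $k=1$ of Theorem~\ref{thmfour} below.

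The purpose of this paper is to prove the theorems of \cite{LFG} in full without the second stage. In each class the polynomials of the first stage form an $\Fr$-space of dimension $\kappa\in\{3,4\}$, and a nonzero member has fewer than $\kappa$ roots on the circle. Hence prescribing $i\le\kappa$ roots imposes $i$ independent linear conditions, and this alone determines the frequencies. We need no diagonal equations, no polar decomposition and no cyclotomic cosets, and the counting is the same in every characteristic. In addition, one elementary substitution replaces the two root arguments used in \cite{LFG} for the binary four-weight class, one of which rests on a lemma from \cite{DFHR}.

The results are those of \cite{LFG}, and the tools are classical. In coding terms, we show that each code is a repeated MDS code over $\Fr$ concatenated with a one-weight code. The closest earlier work known to us is that of Shi, Krotov and Sol\'e \cite{SKS}, who obtain the weight distribution of the Kasami code (the case $s_2=1$ of Theorem~\ref{thmthree}) by concatenating an MDS code with a simplex code. Our contribution is the observation that this point of view settles all three classes. The origin of each lemma is indicated where it appears, and every lemma is proved here.

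Section~\ref{sec2} contains the reduction to polynomials and the counting lemma. They are applied to the two binary classes in Section~\ref{sec3} and to the nonbinary class in Section~\ref{sec4}. Section~\ref{sec5} is a brief conclusion.

\section{Preliminaries}\label{sec2}

After fixing notation, we express weights and exponential sums through the number of roots of a polynomial. We then count the polynomials with a given number of roots.

\subsection{Notations}

We keep $p,m,n,r,q$ and $\theta$ as above, and write $\bar x=x^r$ for $x\in\Fq$. Thus $\Tn(x)=\Tm(x+\bar x)$. The unit circle $U=\{u\in\Fq\mid u\bar u=1\}$ is a cyclic group of order $r+1$. For a divisor $e$ of $r+1$, let $U_e$ be its subgroup of index $e$. Roots are always counted without multiplicity.

To a function $f:\Fq^*\to\Fr$ we attach the word and the sum
$$
c(f)=\bigl(\Tm(f(\theta^i))\bigr)_{i=0}^{q-2},\qquad
E(f)=1+\sum_{x\in\Fq^*}\zp^{\Tm(f(x))}.
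$$

\subsection{The Trace Representation and Niho's Reduction}

For $a,b\in\Fq$, define the $\Fr$-valued function
$$
f_{a,b}(x)=ax^{d_1}+\bar a\bar x^{d_1}+bx^{d_2}+\bar b\bar x^{d_2}.
$$
The inner product of $c(f_{a,b})$ with a word $g(X)=\sum_i g_iX^i$ over $\Fp$ is $\Tn(ag(\theta^{d_1})+bg(\theta^{d_2}))$. It vanishes for all $a,b$ exactly when $g\in\code$. This gives Delsarte's description \cite{Del} of the dual code, and we have
\begin{equation}\label{trace}
\co=\{c(f_{a,b})\mid a,b\in\Fq\},\qquad T(a,b)=E(f_{a,b}).
\end{equation}

For $x\in\Fq^*$ we always write $u=x^{r-1}\in U$, so that $\bar x=xu$ and $\bar u=u^{-1}$. If $d=s(r-1)+1$, then
\begin{equation}\label{power}
x^d=xu^s,\qquad \bar x^d=xu^{1-s}.
\end{equation}
In particular, if $d_1=s_1(r-1)+1$ and $d_2=s_2(r-1)+1$, then
\begin{equation}\label{factor}
f_{a,b}(x)=\bar x^{d_2}\bigl(bu^{2s_2-1}+au^{s_1+s_2-1}+\bar au^{s_2-s_1}+\bar b\bigr).
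\end{equation}

With this shape in mind, fix integers $d$ and $h$ with $\gcd(d,r-1)=1$ for the rest of the section, and set
$$
e=\gcd(h,r+1),\qquad N=|U_e|=\frac{r+1}{e},\qquad
f_P(x)=\bar x^{d}P(u^h)\quad\text{for } P\in\Fq[X].
$$
The next lemma is Niho's reduction \cite{Niho}. Working with cosets of $\Fr^*$, as is done for odd $p$ in \cite{XLZD}, makes it independent of the characteristic.

\begin{lemma}\label{niho}
Suppose that $f_P$ takes its values in $\Fr$ and that $P$ vanishes at exactly $j$ points of $U_e$. Then $c(f_P)$ has weight $(r-\frac rp)(r+1-je)$, and $E(f_P)=(je-1)r$.
\end{lemma}
\begin{proof}
The map $x\mapsto u$ identifies the $r+1$ cosets of $\Fr^*$ in $\Fq^*$ with the points of $U$, and $u\mapsto u^h$ is $e$-to-one from $U$ onto $U_e$. For $\lambda\in\Fr^*$ we have $f_P(\lambda x)=\lambda^df_P(x)$, and $\lambda\mapsto\lambda^d$ permutes $\Fr^*$. So $f_P$ vanishes on $je$ cosets and maps each of the other $r+1-je$ cosets bijectively onto $\Fr^*$. A coset of the second kind contributes $r-\frac rp$ to the weight and $-1$ to the sum. This gives the weight, and $E(f_P)=1+je(r-1)-(r+1-je)=(je-1)r$.
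\end{proof}

\subsection{A Counting Identity}

The following lemma takes the place of the power moments. Its proof is the classical computation of the weight distribution of an MDS code, see \cite[Ch.~11]{MS}.

\begin{lemma}\label{count}
Let $V\subset\Fq[X]$ be an $\Fr$-subspace of dimension $\kappa$, where $1\le\kappa\le N$, such that $f_P$ takes its values in $\Fr$ for all $P\in V$. Suppose that every nonzero $P\in V$ has fewer than $\kappa$ roots in $U_e$. Then for $0\le j<\kappa$, the number of $P\in V$ with exactly $j$ roots in $U_e$ is
\begin{equation}\label{Z}
Z_j=\sum_{i=j}^{\kappa-1}(-1)^{i-j}\binom ij\binom Ni(r^{\kappa-i}-1).
\end{equation}
Moreover, $P\mapsto c(f_P)$ is a bijection from $V$ onto a $p$-ary linear code with parameters
$$
\Bigl[\,q-1,\ \kappa m,\ \bigl(r-\tfrac rp\bigr)\bigl(r+1-(\kappa-1)e\bigr)\Bigr].
$$
\end{lemma}
\begin{proof}
For each $w\in U_e$ choose $x_w\in\Fq^*$ with $x_w^{(r-1)h}=w$. The map $P\mapsto f_P(x_w)$ is a linear form $V\to\Fr$, and it vanishes at $P$ if and only if $P(w)=0$. By hypothesis, any $\kappa$ of these $N$ forms have no common zero except $0$, so they are linearly independent. Since $N\ge\kappa$, any $i<\kappa$ of them are independent as well. Hence exactly $r^{\kappa-i}-1$ nonzero members of $V$ vanish on a given $i$-subset of $U_e$. Counting the pairs formed by a nonzero $P$ and an $i$-subset of its roots in $U_e$, we get
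$$
\sum_{j=0}^{\kappa-1}\binom jiZ_j=\binom Ni(r^{\kappa-i}-1),\qquad 0\le i<\kappa.
$$
As $Y^j=\sum_i\binom ji(Y-1)^i$, it follows that
$$
\sum_{j=0}^{\kappa-1}Z_jY^j=\sum_{i=0}^{\kappa-1}\binom Ni(r^{\kappa-i}-1)(Y-1)^i,
$$
which is (\ref{Z}).

A nonzero $P$ has fewer than $N$ roots in $U_e$, so $c(f_P)\ne0$ by Lemma~\ref{niho}. The $\Fp$-linear map $P\mapsto c(f_P)$ is therefore injective, and its image has dimension $\kappa m$. The least nonzero weight corresponds to $j=\kappa-1$, because $Z_{\kappa-1}=\binom N{\kappa-1}(r-1)>0$.
\end{proof}

We write out (\ref{Z}) in the two cases that will be needed. For $\kappa=3$,
\begin{equation}\label{Z3}
\begin{aligned}
Z_2&=(r-1)\tbinom N2,\qquad Z_1=(r-1)N(r+2-N),\\
Z_0&=r^3-1-N(r^2-1)+\tbinom N2(r-1).
\end{aligned}
\end{equation}
For $\kappa=4$,
\begin{equation}\label{Z4}
\begin{aligned}
Z_3&=(r-1)\tbinom N3,\qquad Z_2=(r-1)\tbinom N2(r+3-N),\\
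Z_1&=(r-1)N\bigl(r^2+r+1-(N-1)(r+1)+\tbinom{N-1}2\bigr),\\
Z_0&=r^4-1-N(r^3-1)+\tbinom N2(r^2-1)-\tbinom N3(r-1).
\end{aligned}
\end{equation}

\begin{remark}
All these numbers are positive, so the codes have exactly three and four nonzero weights, respectively. Indeed, put $D=r+1-N\ge0$. The three entries that are not visibly positive can be rewritten as $Z_0=(r-1)\bigl(\binom r2+\binom{D+1}2\bigr)$ in (\ref{Z3}), and
$$
Z_1=(r-1)N\bigl(\tbinom r2+\tbinom{D+2}2\bigr),\qquad
Z_0=(r-1)\bigl(2\tbinom{r+1}3+D\tbinom r2+\tbinom{D+2}3\bigr)
$$
in (\ref{Z4}).
\end{remark}

For each class of codes it remains to name $h$ and $V$, to bound the number of roots, and to check that $N\ge\kappa$. In all three classes we take $d=d_2$, which is congruent to $1$ modulo $r-1$.

\section{Binary Cyclic Codes With Niho Exponents}\label{sec3}

In this section $p=2$ and $r=2^m$. The first class leads to quadratic polynomials and the second to polynomials of degree at most $2^k+1$.

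\subsection{The Sum $S(a,b)$ and the Three-Weight Codes}

The following statement combines Theorems 5 and 6 of \cite{LFG}.

\begin{theorem}\label{thmthree}
Let $d_1=r+1$ and $d_2=s_2(r-1)+1$ with $2s_2\not\equiv1\pmod{r+1}$, and put $l=\gcd(2s_2-1,r+1)$. Then $\co$ is a binary $[q-1,3m,\frac r2(r+1-2l)]$ code. Table~\ref{table1} gives its weight distribution and the value distribution of $S(a,b)$.
\end{theorem}
\begin{proof}
Since $r+1$ is odd, we can choose $h$ with $2h\equiv2s_2-1\pmod{r+1}$. Then $e=l$. The number $N=(r+1)/l$ is odd and greater than $1$, so $N\ge3$. Let
$$
V=\{bX^2+\alpha X+\bar b\mid \alpha\in\Fr,\ b\in\Fq\}.
$$
This space has dimension $3$ over $\Fr$, and its nonzero members have at most two roots. For $P=bX^2+\alpha X+\bar b$, equation (\ref{power}) gives
$$
f_P(x)=\alpha y+bx^{d_2}+\bar b\bar x^{d_2},\qquad\text{where } y=xu^{1-s_2+h}.
$$
Now $y^2=x^2u=x^{r+1}\in\Fr$, so $y\in\Fr$ and $f_P$ is $\Fr$-valued. With $a=\alpha^2$ we have $\Tm(\alpha y)=\Tm(\alpha^2y^2)=\Tm(ax^{r+1})$, and hence
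$$
\Tm(f_P(x))=\Tm(ax^{r+1})+\Tn(bx^{d_2}).
$$
As $P$ runs over $V$, the pair $(a,b)$ runs once over $\Fr\times\Fq$, and $E(f_P)=S(a,b)$. The words $c(f_P)$ make up $\co$ by (\ref{trace}), because $\Tn(a'x^{r+1})=\Tm((a'+\bar a')x^{r+1})$ and $a'\mapsto a'+\bar a'$ maps $\Fq$ onto $\Fr$. Lemmas~\ref{niho} and~\ref{count} now apply with $\kappa=3$, and the frequencies in the table are (\ref{Z3}) with $N=(r+1)/l$.
\end{proof}

\begin{table*}[ht]
\begin{center}
\ra{1.8}
\caption{Value and weight distributions in Theorem~\ref{thmthree}}\label{table1}
\begin{tabular}{|c|c|c|}
\hline
Value of $S(a,b)$ & Weight & Frequency\\ \hline
$r^2$ & $0$ & $1$\\ \hline
$(2l-1)r$ & $\frac r2(r+1-2l)$ & $\frac{(r^2-1)(r+1-l)}{2l^2}$\\ \hline
$(l-1)r$ & $\frac r2(r+1-l)$ & $\frac{(r^2-1)((r+2)l-r-1)}{l^2}$\\ \hline
$-r$ & $\frac r2(r+1)$ & $r^3-1+\frac{(r^2-1)(r+1-(2r+3)l)}{2l^2}$\\ \hline
\end{tabular}
\end{center}
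\end{table*}

\begin{example}
For $m=3$ and $l=1$ we have $r=8$ and $N=9$. Then (\ref{Z3}) gives the weight enumerator $1+252x^{28}+63x^{32}+196x^{36}$ of the $[63,9,28]$ codes in \cite{LFG}.
\end{example}

\subsection{The Sum $T(a,b)$ and the Four-Weight Codes}

This is the only class in which the degree does not supply the root bound. The bound itself is known. It expresses that the points $(1:w:w^{2^k}:w^{2^k+1})$, $w\in U$, form an arc, see \cite[Ch.~21]{Hir} and \cite[Section~3]{CHW}. We prove it directly by sending one root to infinity, a standard device for polynomials of this shape (cf.~\cite{Bl}). The quantity $\rho$ in the proof is a cross-ratio of the four roots.

\begin{lemma}\label{roots}
Let $\sigma=2^k$ with $k\ge1$ and $\gcd(k,m)=1$. If $a,b\in\Fq$ are not both zero, then
$$
P_{a,b}(X)=bX^{\sigma+1}+aX^{\sigma}+\bar aX+\bar b
$$
has at most three roots in $U$.
\end{lemma}
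\begin{proof}
Suppose that $v,w_1,w_2,w_3\in U$ are distinct roots. Put $A=bv^{\sigma}+\bar a$ and $B=bv+a$. Since $P_{a,b}(v)=0$, we have $P_{a,b}(v+X)=bX^{\sigma+1}+BX^{\sigma}+AX$. Thus the three distinct elements $y_i=1/(v+w_i)$ satisfy
$$
Ay_i^{\sigma}+By_i=b.
$$
Here $(A,B)\ne(0,0)$, since otherwise $b=0$ and then $a=B=0$. Adding these equations in pairs, we see that the distinct nonzero elements $\delta_2=y_1+y_2$ and $\delta_3=y_1+y_3$ satisfy $A\delta_i^{\sigma-1}=B$. So $A\neq0$, and $\rho=\delta_2/\delta_3$ satisfies $\rho^{\sigma-1}=1$.

On the other hand, $\bar y_i=vw_i/(v+w_i)=v+v^2y_i$. Hence $\bar\delta_i=v^2\delta_i$ and $\bar\rho=\rho$, that is, $\rho^{r-1}=1$. As $\gcd(2^k-1,2^m-1)=1$, we obtain $\rho=1$, contrary to $\delta_2\ne\delta_3$.
\end{proof}

\begin{theorem}\label{thmfour}
Let $k\ge1$ with $\gcd(k,m)=1$, and let $t\ge1$ be odd, with neither $(2^k-1)t$ nor $(2^k+1)t$ divisible by $r+1$. Put
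$$
s_1=2^{k-1}t-\frac{t-1}2,\qquad s_2=2^{k-1}t+\frac{t+1}2,\qquad d_i=s_i(r-1)+1,\qquad l=\gcd(t,r+1).
$$
Then $\co$ is a binary $[q-1,4m,\frac r2(r+1-3l)]$ code. Table~\ref{table2} with $p=2$ and $e=l$ gives its weight distribution and the value distribution of $T(a,b)$.
\end{theorem}
\begin{proof}
Take $h=t$, so that $e=l$. Since $2s_2-1=(2^k+1)t$, $s_1+s_2-1=2^kt$ and $s_2-s_1=t$, equation (\ref{factor}) says that $f_{a,b}=f_P$ for $P=P_{a,b}$. The map $(a,b)\mapsto P_{a,b}$ is $\Fr$-linear and injective, so its image $V$ has dimension $4$. By Lemma~\ref{roots}, the nonzero members of $V$ have at most three roots in $U_e$.

The number $N=(r+1)/l$ is odd. If it were $1$ or $3$, then $r+1$ would divide $3t$. This is excluded, because $3$ divides one of $2^k-1$ and $2^k+1$. Thus $N\ge5$. The theorem follows from (\ref{trace}) and Lemmas~\ref{niho} and~\ref{count} with $\kappa=4$. The frequencies in the table are (\ref{Z4}) with $N=(r+1)/e$.
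\end{proof}

\begin{remark}
Theorems 11 and 13 of \cite{LFG} assume that $m\equiv-1\pmod k$ or that $\gcd(k,2m)=1$. Each condition implies $\gcd(k,m)=1$, so Theorem~\ref{thmfour} contains both theorems.
\end{remark}

\begin{table*}[ht]
\begin{center}
\ra{1.8}
\caption{Value and weight distributions in Theorem~\ref{thmfour} ($e=l$) and Theorem~\ref{thmodd} ($e=l/2$)}\label{table2}
\begin{tabular}{|c|c|c|}
\hline
Value of $T(a,b)$ & Weight & Frequency\\ \hline
$r^2$ & $0$ & $1$\\ \hline
$(3e-1)r$ & $(r-\frac rp)(r+1-3e)$ & $\frac{(r^2-1)(r+1-e)(r+1-2e)}{6e^3}$\\ \hline
$(2e-1)r$ & $(r-\frac rp)(r+1-2e)$ & $\frac{(r^2-1)(r+1-e)((r+3)e-r-1)}{2e^3}$\\ \hline
$(e-1)r$ & $(r-\frac rp)(r+1-e)$ & $\frac{(r^2-1)((2r^2+4r+6)e^2-(2r^2+7r+5)e+(r+1)^2)}{2e^3}$\\ \hline
$-r$ & $(r-\frac rp)(r+1)$ & $\frac{(r^2-1)(6(r^2+1)e^3-(6r^2+9r+11)e^2+(3r^2+9r+6)e-(r+1)^2)}{6e^3}$\\ \hline
\end{tabular}
\end{center}
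\end{table*}

\begin{example}
For $m=3$ and $l=1$, formula (\ref{Z4}) with $r=8$ and $N=9$ gives $1+588x^{24}+504x^{28}+1827x^{32}+1176x^{36}$, the weight enumerator of the $[63,12,24]$ codes in \cite{LFG}.
\end{example}

\section{Nonbinary Cyclic Codes With Niho Exponents}\label{sec4}

Now let $p$ be odd. The polynomials are cubic, and no further lemma is required. The following statement combines Theorems 17 and 18 of \cite{LFG}.

\begin{theorem}\label{thmodd}
Let $t$ be a positive integer with $t\equiv2\pmod4$ that is not divisible by $r+1$. Put
$$
s_1=\frac{t+2}4,\qquad s_2=\frac{3t+2}4,\qquad d_i=s_i(r-1)+1,\qquad l=\gcd(t,r+1).
$$
Then $\co$ is a $p$-ary $[q-1,4m,(r-\frac rp)(r+1-\frac{3l}2)]$ code. Table~\ref{table2} with $e=l/2$ gives its weight distribution and the value distribution of $T(a,b)$.
\end{theorem}
\begin{proof}
Take $h=t/2$. Since $h$ is odd and $r+1$ is even, we have $e=l/2$. As $l$ is a proper divisor of $r+1$, we get $N=2(r+1)/l\ge4$. Moreover, $2s_2-1=3h$, $s_1+s_2-1=2h$ and $s_2-s_1=h$, so (\ref{factor}) says that $f_{a,b}=f_P$ for
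$$
P=bX^3+aX^2+\bar aX+\bar b.
$$
These polynomials correspond bijectively to the pairs $(a,b)$ and form an $\Fr$-space $V$ of dimension $4$, whose nonzero members have at most three roots. The theorem follows from (\ref{trace}) and Lemmas~\ref{niho} and~\ref{count} with $\kappa=4$.
\end{proof}

\begin{example}
For $p=3$, $m=3$ and $t=14$ we have $r=27$, $e=7$ and $N=\kappa=4$. The four linear forms in the proof of Lemma~\ref{count} are then coordinates on $V$, and each nonzero coordinate adds $18\cdot7=126$ to the weight. This explains why the enumerator listed in \cite{LFG} is a fourth power:
$$
1+104x^{126}+4056x^{252}+70304x^{378}+456976x^{504}=(1+26x^{126})^4.
$$
\end{example}

\begin{remark}
The same two lemmas cover the codes of \cite{XLZD}. There the exponents are $d_i=s_i(r-1)+\Delta$ with $\gcd(\Delta,r-1)=1$. Modulo $r+1$, one has either $s_i\equiv ih+\frac{\Delta-h}2$ for $1\le i\le\tau$, or $p=2$ and $s_i\equiv ih+\frac\Delta2$ for $0\le i\le\tau$. In both cases $2\tau\le N$. Take $d=d_\tau$. Since $x^{d_i}=x^\Delta u^{s_i}$ and $\bar x^{d_i}=x^\Delta u^{\Delta-s_i}$, the codewords are the $c(f_P)$ with
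$$
P=\sum_{i=1}^\tau\bigl(a_iX^{\tau+i-1}+\bar a_iX^{\tau-i}\bigr)
\qquad\text{or}\qquad
P=a_0X^\tau+\sum_{i=1}^\tau\bigl(a_iX^{\tau+i}+\bar a_iX^{\tau-i}\bigr),
$$
respectively, where $a_0\in\Fr$ and $a_1,\dots,a_\tau\in\Fq$. These spaces have dimension $\kappa=2\tau$ and $\kappa=2\tau+1$, and their members have degree less than $\kappa$. Also $\kappa\le N$, because $N$ is odd when $p=2$. So (\ref{Z}) is a closed formula for the frequencies, which are expressed in \cite[Theorem~2]{XLZD} through an inverse Vandermonde matrix and sums over partitions.
\end{remark}

\section{Conclusion}\label{sec5}

We have reproved the weight distributions, the code parameters and the value distributions found by Li, Feng and Ge, for all three classes and the whole range of their hypotheses. In each class the number of roots of a nonzero polynomial on the unit circle is smaller than the dimension of the space of polynomials. Once this is known, the frequencies follow from linear algebra and depend only on $r$, $N$ and $\kappa$. In particular, the binary and the nonbinary four-weight codes share a single table.

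\end{document}
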